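\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ep{\varepsilon}
\def\ub{\overline{u}}
\def\fb{\overline{f}}
\def\Fb{\overline{F}}
\def\Pb{\overline{\Phi}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cG{\mathcal{G}}
\def\cW{\mathcal{W}}
\def\cT{\mathcal{T}}
\def\one{\mathbf{1}}
\def\Lip{\mathrm{Lip}}
\def\dv{\operatorname{div}}
\newcommand{\tail}[1]{[\![#1]\!]}

\title{The Vlasov-Navier-Stokes system in a 2D pipe:\\ equilibria and their stability without geometric conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

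\begin{document}
\maketitle

\begin{abstract}
We consider the Vlasov-Navier-Stokes system in a 2D pipe with injection of particles and absorbing no-slip walls. Glass, Han-Kwan and Moussa constructed stable equilibria near small Poiseuille flows, assuming that injected particles and perturbations leave the pipe in a uniform time. We remove both exit conditions and the smallness of the Poiseuille flow. Every small Lipschitz inflow with compact support generates an equilibrium, which may have infinite mass. Near any linearly stable Poiseuille flow, it attracts all small Leray solutions. The particles converge at the rate $1/t$, and this rate is optimal.
\end{abstract}

\section{Introduction}

The Vlasov-Navier-Stokes system describes a cloud of droplets carried by a viscous incompressible fluid. When no particle enters the domain, friction aligns the velocities, and the known large time results give convergence to a monokinetic state. This was proved for small data on the torus \cite{HMM}, in the whole space \cite{HK} and in bounded domains with absorption \cite{EHM}, and for large data on the two-dimensional torus \cite{DS}. See also \cite{E} for the half-space with gravity.

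The picture changes when particles are injected. Glass, Han-Kwan and Moussa \cite{GHM} studied, in the pipe $\Omega:=(-L,L)\times(-1,1)$, the system
\begin{gather}
\partial_t f+v\cdot\nabla_x f+\dv_v((u-v)f)=0,\label{V}\\
\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla p=F:=\int_{\R^2}f\,(v-u)\,dv,\qquad \dv u=0.\label{NS}
\end{gather}
The viscosity is set to $1$; another value would only change the constants. Let $u_p:=U(1-x_2^2)e_1$ be the Poiseuille flow of intensity $U>0$, and let $\Gamma^l:=\{-L\}\times(-1,1)\times\{v_1>0\}$. The boundary conditions are
\begin{equation}\label{BC}
u=u_p\ \text{on }\partial\Omega,\qquad f=\psi\ \text{on }\Gamma^l,\qquad f=0\ \text{on the rest of the incoming boundary}.
\end{equation}
The inflow $\psi$ is nonnegative, Lipschitz and compactly supported in $\Gamma^l$.

For small $\psi$, it is proved in \cite{GHM} that there is a locally unique equilibrium near $(u_p,0)$, which attracts small perturbations exponentially fast in $L^2$. Three assumptions are made. The intensity $U$ is small. The support of $\psi$ satisfies the \emph{lateral exit geometric condition} (EGC): all the characteristics of $u_p$ issued from it leave $\Omega$ transversally before a fixed time. The support of the perturbation satisfies a similar condition. It is observed there that the two geometric conditions could be dropped for a reference flow that does not vanish on the walls. To our knowledge, this is still the best result on the problem.

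With no-slip walls, the geometric conditions exclude a real phenomenon. Along the characteristics of $u_p$, the quantity $x_2+v_2$ is constant. A particle with $x_2+v_2=\pm1$ approaches a wall without hitting it, and it can come to rest there. More precisely, the characteristic issued from a point of
\begin{equation}\label{trapped}
\cT:=\Big\{(x,v)\in(\Omega\times\R^2)\cup\Gamma^l\ :\ v_1>0,\ \ |x_2+v_2|=1,\ \ a(x,v):=x_1+v_1+U\big(2|v_2|-\tfrac12v_2^2\big)<L\Big\}
\end{equation}
stays in $\Omega$ forever and converges to the point $(a(x,v),\pm1)$. This hypersurface meets $\Gamma^l$ for all $L$ and $U$. The function $f$ grows like $e^{2t}$ along characteristics, so that it becomes unbounded as soon as it is positive near $\cT$.

\bigskip
The aim of this paper is to do without the three assumptions. Here is an informal summary, in which $d(x)$ is the distance to the walls $x_2=\pm1$.

\begin{thm}\leavevmode
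\begin{itemize}
\item For every $U$ outside a discrete set, and every small inflow $\psi$, there is a unique equilibrium $(\ub,\fb)$ with $\ub$ near $u_p$. No exit condition is required. (See Theorem~\ref{thm:eq}.)
\item If $u_p$ is linearly stable for the Navier-Stokes equations alone, all Leray solutions with data near $(u_p,0)$ converge to $(\ub,\fb)$, whatever the support of $f_0$. The velocity converges in $L^2$ at least like $t^{-2}$, and $f$ converges at the rate $t^{-1}$ in a transport distance. Linear stability is necessary for these estimates. (See Theorem~\ref{thm:stab}.)
\item On an explicit range of intensities containing that of \cite{GHM}, the initial data may be taken in any bounded set, provided the initial mass of particles and $\psi$ are small enough. (See Theorem~\ref{thm:large}.)
\item The rate $t^{-1}$ is optimal. If $\psi$ is positive near a point of $\cT$, the density of $\fb$ behaves like $1/d$ along a piece of wall, so that $\fb$ has infinite mass. If the lateral EGC holds but $f_0$ is positive near a point of $\cT$, then $f-\fb$ decays exactly like $t^{-1}$ in $L^1$ and grows exponentially in $L^2$. (See Theorem~\ref{thm:opt}.)
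\end{itemize}
\end{thm}

The last item shows that the weaker topology and the algebraic rate cannot be avoided. We do not obtain a global theorem. The cases of a large inflow and of a large initial mass remain open, and we do not claim that the rate for the fluid is sharp. Our smallness condition on $\psi$ is in the Lipschitz norm, as in the stability theorem of \cite{GHM}; the existence theorem of \cite{GHM} only needs smallness in $L^\infty$.

The proof replaces the EGC by a property which always holds: a particle that has spent a time $t$ in the pipe lies within $O(1/t)$ of a wall. Although $f$ is unbounded, the particles of a given age have a bounded spatial density. A Wronskian identity, which uses incompressibility, shows that nearby characteristics separate only linearly in time. These facts lead to a Lipschitz estimate of the force $F$ in $H^{-1}$. This estimate is critical for Hardy's inequality, and it requires the pointwise bound $|\partial_1\ub|\lesssim d$, which we prove up to the corners.

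Several ideas are borrowed. The continuity argument based on an inequality with memory comes from \cite{GHM}. Controlling a density through a change of variables and an $L^1_t$ bound on $\|\nabla u\|_\infty$ goes back to \cite{BD}, and was brought to this system in \cite{HMM,EHM}. Two flows are compared by the classical Alekseev-Gr\"obner formula. The distance we use is a dual form of those of \cite{FG}.

\bigskip
Section~\ref{sec:cauchy} concerns Leray solutions, and Section~\ref{sec:exit} the motion of particles. Equilibria are built in Section~\ref{sec:eq}, their stability is proved in Section~\ref{sec:stab}, and optimality in Section~\ref{sec:opt}. Section~\ref{sec:app} is an Appendix on the Stokes system in a rectangle.

\section{The Cauchy problem in the pipe}\label{sec:cauchy}

We fix $L$, $U$ and a compact set $K\subset\Gamma^l$ containing the support of $\psi$. The constants $C$, and those hidden in $\lesssim$, depend only on $L,U,K$. We set
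\[
R:=\max_K|v|+2L+2U+5,\qquad d(x):=(1-|x_2|)_+,\qquad \rho_f:=\int f\,dv,\qquad M_4f:=\iint f|v|^4\,dx\,dv .
\]
We shall often use Hardy's inequality $\|\varphi/d\|_2\lesssim\|\nabla\varphi\|_2$ for $\varphi\in H^1_0(\Omega)$, and its dual form $\|G\|_{H^{-1}}\lesssim\|d\,G\|_2$.

Let $P$ be the Leray projector onto $L^2_\sigma$, let $A$ be the Stokes operator, and let $\lambda_1$ be its first eigenvalue. The Navier-Stokes operator linearized at $u_p$ is
\[
\cL:=A+PB,\qquad Bw:=(u_p\cdot\nabla)w+(w\cdot\nabla)u_p .
\]
It has compact resolvent, and $-\cL$ generates an analytic semigroup on $L^2_\sigma$.

\begin{defi}
The flow $u_p$ is \emph{nondegenerate} if $\cL$ is injective. It is \emph{linearly stable} if all the eigenvalues of $\cL$ have positive real part.
\end{defi}

The operator $A^{-1}PB$ is compact and proportional to $U$. Hence the degenerate intensities form a discrete set. Moreover $|\int Bw\cdot w|\le U\|w\|_2^2$ for $w\in H^1_{0,\sigma}$, so that $u_p$ is linearly stable when $U<\lambda_1$. The stability theorem of \cite{GHM} is restricted to a subinterval of $U\le\lambda_1/4$.

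\bigskip
Leray solutions are those of \cite[Definition 2.2]{GHM}. The initial data satisfy $u_0-u_p\in L^2_\sigma$, $0\le f_0\in L^\infty$ and $M_4f_0<\infty$. We use the following results from Sections 2 and 6 of \cite{GHM}, with $w:=u-u_p$.
\begin{itemize}
\item Leray solutions exist, and $w\in\mathcal C(\R_+;L^2)\cap L^2_{\rm loc}((0,\infty);H^2)$.
\item On $[0,T]$, the norm of $w$ in $L^\infty L^2\cap L^2H^1_0\cap L^1L^\infty$ and the supremum of $\|f\|_\infty+M_4f$ are bounded in terms of $T$ and of $\|u_0-u_p\|_2+\|f_0\|_\infty+M_4f_0+\|\psi\|_\infty$. The bound on $f$ involves $u$ only through its norm in $L^2L^6$.
\item For given $u$, the linear problem for $f$ has a unique solution, which is stable under approximation of $u$ by smooth fields.
\item One has $\|\int f|v|\,dv\|_2+\|\rho_f\|_3\lesssim\|f\|_\infty+M_4f$. In particular $F\in L^2_{\rm loc}(\R_+;L^2)$.
\end{itemize}
By the third item, pointwise properties of $f$ can be checked on the characteristics
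\[
\dot X=V,\qquad \dot V=u(t,X)-V,
\]
along which $e^{-2t}f$ is constant. For instance, if a particle stays in $\Omega$ during $[t-1,t]$, integrating these equations gives $(e-1)|V(t)|\le 2L+2+e\int_{t-1}^t\|u\|_\infty$. The other particles present at time $t$ were injected during $[t-1,t]$. Therefore, for $t\ge1$,
\begin{equation}\label{vel}
|v|\le \max_K|v|+2L+2+2\int_{t-1}^t\|u(s)\|_\infty\,ds\quad\text{on the support of }f(t).
\end{equation}

\begin{lem}\label{lem:reg}
For any Leray solution, $w$ is locally bounded on $[2,\infty)$ with values in $\mathcal C^{1,3/4}(\overline\Omega)$, hence continuous with values in $\mathcal C^1(\overline\Omega)$. Suppose moreover that, for some $t_0\ge0$,
\[
\eta(t_0):=\|w(t_0)\|_2+\|F\|_{L^2(t_0,t_0+3;L^2)}+\sup_{[t_0,t_0+3]}\|f\|_{10}
\]
is small enough. Then $\int_{t_0}^{t_0+3}\|w\|_\infty\lesssim\eta(t_0)$. On $[t_0+2,t_0+3]$ one has $\|w\|_{\mathcal C^{1,3/4}}\lesssim\eta(t_0)$, and $f$ is supported in $\{|v|\le R\}$.
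\end{lem}

\begin{proof}
Take $t_0=0$ and write $\eta=\eta(0)$. We have $\partial_tw+Aw=PH$ with $H:=F-Bw-(w\cdot\nabla)w$. The usual two-dimensional estimates, obtained by testing against $w$ and $tAw$, give
\[
\sup_{[0,3]}\big(\|w\|_2^2+t\|\nabla w\|_2^2\big)+\int_0^3\big(\|\nabla w\|_2^2+t\|w\|_{H^2}^2\big)\,dt\lesssim\eta^2 .
\]
Since $\|w\|_\infty^2\lesssim\|w\|_2\|w\|_{H^2}$, we get $\int_0^3\|w\|_\infty\lesssim\eta$. By \eqref{vel}, the velocities are at most $R$ on $[1,3]$. On this interval we thus have $|F|\lesssim\rho_f(1+|w|)$ with $\|\rho_f\|_{10}\lesssim\eta$, and $H$ is $O(\eta)$ in $L^4L^2$.

We now apply Duhamel's formula and the smoothing estimates \eqref{smooth} three times, on shrinking intervals. First, $w$ is $O(\eta)$ in $L^\infty W^{1,3}$, so that $H$ is $O(\eta)$ in $L^\infty L^2$. Next, $w$ is $O(\eta)$ in $L^\infty W^{1,10}$, so that $H$ is $O(\eta)$ in $L^\infty L^{10}$. Finally, $w$ is $O(\eta)$ in $L^\infty(2,3;\mathcal C^{1,3/4})$. Without smallness, the same steps give finite bounds.
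\end{proof}

\section{Exit properties without geometric condition}\label{sec:exit}

\subsection{Admissible fields}

In what follows $\delta>0$ is a small number depending only on $L,U,K$. The constants in $\lesssim$ do not depend on it. We set $\|w\|_\cX:=\max(\|\nabla w\|_\infty,\|\partial_1w/d\|_\infty)$.

\begin{defi}
A field $u=u_p+w$ is \emph{$\delta$-admissible} on a time interval $I$ if $w$ is piecewise continuous in time with values in $\mathcal C^1(\overline\Omega)$, is divergence free, vanishes on $\partial\Omega$, and satisfies
\[
|\nabla w|\le\delta,\qquad |\partial_1w(t,x)|\le\delta d(x)+h(t),\qquad\text{for some $h\ge0$ with }\int_Ih\le\delta .
\]
We denote by $\cU$ the set of time-independent fields of this kind with $\|w\|_\cX\le\delta$.
\end{defi}

We extend $w$ by $0$ outside $\Omega$, and $u_p$ by $U(1-x_2^2)_+e_1$. The extended field is Lipschitz on $\R^2$, and the ball $\{|v|\le R\}$ is invariant in forward time. Integrating from the nearest wall and using $\partial_2u_2=-\partial_1u_1$, we find
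\begin{equation}\label{field}
u_1\ge\tfrac U2d,\qquad |u|\lesssim d,\qquad |u_2|\le\min(\delta,\delta d+h)\,d\,\one_\Omega .
\end{equation}
We record three consequences.

First, $\frac{d}{dt}(X_1+V_1)=u_1(t,X)\ge\frac U2d(X)$. Integrate this between the first and the last visit to $\Omega$. Every characteristic with $|V|\le R$ thus satisfies
\begin{equation}\label{budget}
\int d(X)\one_{X\in\Omega}\,dt\lesssim1,\qquad \int\big(\delta d(X)+h\big)\one_{X\in\Omega}\,dt\lesssim\delta .
\end{equation}

Second, $V_1$ remains positive once it is positive, and $u$ vanishes beyond the walls. Hence a particle with $V_1>0$ which leaves $\Omega$ never comes back.

Third, consider the Euclidean norm $|\xi|_*:=|(\xi_1,(1+64U)\xi_2)|$. For this norm $u_p$ is $\frac1{32}$-Lipschitz, so that $u$ is $\frac1{16}$-Lipschitz for small $\delta$.

\begin{lem}\label{lem:traj}
Let $u$ be $\delta$-admissible on $[0,t]$. Let $(X,V)$ be a characteristic with $|V(0)|\le R$, and set $\ell:=d(X(t))$. For $0\le r\le t$,
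\begin{equation}\label{plateau}
d(X(r))\le3\ell+2Re^{-r/2},\qquad \ell\le4d(X(r))+4Re^{-r/2},\qquad |V(r)|\lesssim\ell+e^{-r/2}.
\end{equation}
If $X$ stays in $\Omega$ on $(0,t]$, then
\begin{equation}\label{exit}
\ell\lesssim(1+t)^{-1},
\end{equation}
and, for any $\ub\in\cU$,
\begin{equation}\label{slip}
|V(r)-\ub(X(r))|\lesssim e^{-r/2}+\delta\ell^2+\int_0^re^{-(r-s)/2}|(u-\ub)(s,X(s))|\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $m$ be the maximum of $d(X)$ on $[r,t]$. By \eqref{field} and \eqref{budget}, the oscillation of $d(X)$ on this interval is at most
\[
\int_r^t|V_2|\le|V_2(r)|+\int_r^t|u_2(s,X)|\,ds\le|V_2(r)|+C\delta m .
\]
For $C\delta\le\frac12$ we deduce
\[
d(X(r))\le2\ell+2|V_2(r)|,\qquad \ell\le2d(X(r))+2|V_2(r)| .
\]
Then $\frac d{dr}|V_2|\le-|V_2|+\delta d(X)\le-\frac12|V_2|+2\delta\ell$, whence $|V_2(r)|\le Re^{-r/2}+4\delta\ell$. This gives the first two inequalities in \eqref{plateau}. The third follows from $|u|\lesssim d$. Integrating the second one in $r$ and using \eqref{budget} gives \eqref{exit}.

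Finally, $S:=V-\ub(X)$ satisfies
\[
\dot S=-S-\nabla\ub(X)\,S-\big((\ub\cdot\nabla)\ub\big)(X)+(u-\ub)(r,X).
\]
We have $|(\ub\cdot\nabla)\ub|\le|\ub_1||\partial_1\ub|+|\ub_2||\partial_2\ub|\lesssim\delta d^2$. Gronwall's lemma in the norm $|\cdot|_*$, together with \eqref{plateau}, yields \eqref{slip}.
\end{proof}

\subsection{The spatial density}

\begin{lem}\label{lem:dens}
Let $u$ be $\delta$-admissible on $[0,t]$, and let $|v|\le R$. The map $x\mapsto X(t)$, where $(X,V)(0)=(x,v)$, is a bijection of $\R^2$. Its Jacobian lies in $[\frac12,2]$ at every $x$ whose characteristic stays in $\Omega$.

Consequently, let $g\ge0$ be supported in $\{|v|\le R\}$. The particles issued from $g$ which stay in $\Omega$ up to time $t$ have a spatial density $\rho$ such that
\[
\|\rho\|_q\lesssim\|g\|_q\quad(1\le q\le\infty),\qquad \operatorname{Supp}\rho\subset\{d\le C/(1+t)\}.
\]
\end{lem}

\begin{proof}
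Let $(\xi,\dot\xi)$ be the difference of two characteristics, or a solution of the linearized equations. Then $|\ddot\xi+\dot\xi|_*\le\frac1{16}|\xi|_*$. The quantity $b:=|\dot\xi|_*-\frac18|\xi|_*$ therefore satisfies
\[
\dot b\le-\tfrac78|\dot\xi|_*+\tfrac1{16}|\xi|_*\le-\tfrac78b .
\]
If $\dot\xi(0)=0$ and $\xi(0)\ne0$, it follows that $|\dot\xi|_*<\frac18|\xi|_*$ at all times. Hence the map is injective. It is onto by Brouwer's theorem, since $X(t)-x$ is bounded.

Along a characteristic in $\Omega$, the same inequality shows that $Y:=D_xV(D_xX)^{-1}$ is well defined and has norm at most $\frac18$. It solves
\[
\dot Y+Y+Y^2=\nabla u(r,X),\qquad Y(0)=0 .
\]
Write this in an orthogonal basis $(e_1,e_2/(1+64U))$ of $|\cdot|_*$, and set $y:=|Y_{11}|+|Y_{21}|+|Y_{22}|$. The three corresponding entries of $Y^2$ have total modulus at most $y/2$. Those of $\nabla u$ are $O(|\partial_1u|)$, because $\dv u=0$. Thus $\dot y\le-\frac12y+C(\delta d(X)+h)$, and $\int y\lesssim\delta$ by \eqref{budget}. The Jacobian equals $\exp\int\operatorname{tr}Y$, so it lies in $[\frac12,2]$.

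The bound on $\rho$ follows by changing variables for each $v$ and integrating over $|v|\le R$. The support property is \eqref{exit}.
\end{proof}

Let $f$ solve \eqref{V} for $t\ge0$ with an admissible field and the boundary conditions \eqref{BC}. Assume that
\begin{equation}\label{data}
0\le\psi\le\ep,\qquad f(0)\ge0,\qquad \|f(0)\|_{10}\le\ep,\qquad \operatorname{Supp}f(0)\subset\{|v|\le R\}.
\end{equation}
We write $f=f^{\rm in}+\sum_{n\ge0}f^n$. Here $f^{\rm in}$ is issued from $f(0)$, and $f^n(t)$ consists of the injected particles whose \emph{age}, that is the time elapsed since injection, lies in $[n,n+1)$. We have $f^0\le e^2\ep$, and $f^n(t)$ is issued from $f^0(t-n)$. Lemma~\ref{lem:dens} gives
\begin{equation}\label{slices}
\rho_{f^n}\lesssim\ep\,\one_{d\le C/(1+n)},\qquad \sum_n\rho_{f^n}\lesssim\frac\ep d,\qquad \|\rho_{f^{\rm in}}\|_{10}\lesssim\ep .
\end{equation}
By \eqref{plateau}, $|v-u|\lesssim d+e^{-n/2}$ on the support of $f^n$. Summing over $n\le C/d$, we see that the injected particles exert a force which is $O(\ep)$ in $L^\infty$. Using also the inequalities of Hardy and Sobolev, we obtain
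\begin{equation}\label{force}
\|F(t)\|_{10}\lesssim\ep,\qquad \int\rho_f(t)|\varphi|^2\lesssim\ep\|\nabla\varphi\|_2^2\quad(\varphi\in H^1_0).
\end{equation}

For $\ub\in\cU$, we denote by $\Pb_\tau$ its flow in phase space. The \emph{stationary distribution} associated with $\ub$ is defined by $\fb(\Pb_\tau Z)=e^{2\tau}\psi(Z)$ for $Z\in K$ and $\tau\ge0$, and by $\fb=0$ elsewhere. It is the solution obtained by injecting particles since $t=-\infty$. It therefore satisfies \eqref{slices}, and its force $\Fb$ satisfies $\|\Fb\|_\infty\lesssim\ep$.

\subsection{Linearized characteristics}

\begin{lem}\label{lem:lin}
Let $\ub\in\cU$, and let $(X,V)$ be one of its characteristics, with $|V(0)|\le R$, staying in $\Omega$ on $[0,t]$. Let $\xi$ solve
\[
\ddot\xi+\dot\xi=\nabla\ub(X)\,\xi,\qquad \xi(0)=0,\qquad |\dot\xi(0)|\le1 .
\]
Then $|\xi_2(r)|+|\dot\xi(r)|\lesssim1$ and $|\xi_1(r)|\lesssim r$ on $[0,t]$.
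\end{lem}

\begin{proof}
Set $N:=\max_{[0,t]}(|\xi_2|+|\dot\xi|)$, so that $|\xi_1(r)|\le rN$. Set also
\[
\ell:=d(X(t)),\qquad r_0:=4\log\frac1{\delta\ell},\qquad \beta:=1+\delta^{1/2}N .
\]
It suffices to prove $N\lesssim\beta$. By \eqref{exit} we have $r\,d(X(r))\lesssim1$. Hence $|\nabla\ub\,\xi|\lesssim\delta N+|\xi_2|$, and
\begin{equation}\label{xidot}
|\dot\xi(r)|\lesssim\beta+\max_{[0,r]}|\xi_2| .
\end{equation}
So we only have to show that $|\xi_2|\lesssim\beta$.

\smallskip\noindent$\bullet$ \emph{Times $r\le r_0$.} The second component of $\nabla\ub\,\xi$ is at most $\delta d(X(r))(1+r)N$. By \eqref{plateau},
\[
|\xi_2(r)|\le1+\delta N\int_0^r(1+s)\,d(X(s))\,ds\lesssim1+\delta N+\delta\ell(1+r_0)^2N\lesssim\beta .
\]

\noindent$\bullet$ \emph{Times $r_0\le r\le t$.} Now $e^{-r/2}\le\delta^2\ell^2$. From \eqref{field}, \eqref{plateau} and \eqref{slip} we get
\[
\ell\lesssim V_1\lesssim\ell,\qquad |V_2|+|\dot V|\lesssim\delta\ell^2 .
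\]
Moreover $|\xi|\lesssim N/\ell$ by \eqref{exit}. Since $\ub$ is stationary, $V$ solves the same linear equation as $\xi$. Since $\nabla\ub$ has zero trace, the Wronskian $\omega:=\det(\xi,V)=\xi_1V_2-\xi_2V_1$ satisfies
\[
\ddot\omega+\dot\omega=2\det(\dot\xi,\dot V)=O(\delta\ell^2N).
\]
The previous step and \eqref{xidot} give $|\omega(r_0)|+|\dot\omega(r_0)|\lesssim\beta\ell$. As $t\lesssim1/\ell$, we conclude that $|\omega|\lesssim\beta\ell$ on $[r_0,t]$. Therefore $|\xi_2|=|\xi_1V_2-\omega|/V_1\lesssim\beta$.
\end{proof}

\subsection{Comparison with a stationary distribution}

Distributions with different, possibly infinite, masses will be compared through
\[
\cW(f,f'):=\sup\Big\{\iint(f-f')\,g\ :\ g\in\mathcal C^1_c(\Omega\times\R^2),\ \|\nabla_{x,v}g\|_\infty\le1\Big\}.
\]
These test functions satisfy $|g|\le d$. The next proposition is the key estimate of the paper.

\begin{prop}\label{prop:comp}
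Let $u$ be $\delta$-admissible on $[0,t]$, and let $f$ satisfy \eqref{data}. Let $\ub\in\cU$, with stationary distribution $\fb$, and set $z:=u-\ub$. Then
\begin{multline}\label{compF}
\|F(t)-\Fb\|_{H^{-1}}\lesssim\ep\Big[(1+t)^{-5/2}+\|\nabla z(t)\|_2+\int_0^te^{-(t-s)/2}\|\nabla z(s)\|_2\,ds\\
+\int_{t/2}^t\frac{\|\nabla z(s)\|_2}{(1+t-s)^{5/4}}\,ds+Q(t)\Big],
\end{multline}
where
\[
Q(t)^2:=\int_{t/2}^t\int_{\{d\le C/(1+t-s)\}}\frac{|z(s,x)|^2}{d(x)}\,dx\,ds .
\]
Furthermore,
\begin{equation}\label{compW}
\cW(f(t),\fb)\lesssim\frac\ep{1+t}+\ep\int_{t/2}^t(1+t-s)^{1/2}\|\nabla z(s)\|_2\,ds .
\end{equation}
\end{prop}

\begin{proof}
We have $F-\Fb=\int(f-\fb)(v-\ub)\,dv-\rho_fz$. By \eqref{force}, the last term is $O(\ep\|\nabla z(t)\|_2)$ in $H^{-1}$. So we have to bound $\iint(f(t)-\fb)\,g$ in two cases.
\begin{itemize}
\item[(F)] $g=(v-\ub(x))\cdot\varphi(x)$, with $\varphi\in\mathcal C_c^\infty(\Omega)$ and $\|\nabla\varphi\|_2\le1$.
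\item[(W)] $g$ is a test function for $\cW$.
\end{itemize}
We call a particle \emph{young} if it was injected during $[t/2,t]$, and \emph{old} otherwise.

\medskip\noindent\textbf{Old particles.} We treat $f$ and $\fb$ separately. Their old parts involve only $f^{\rm in}$ and the slices with $n\ge t/2-1$.

In case (W), the contribution of the slice $n$ is $O(\ep(1+n)^{-2})$ by \eqref{slices}, and that of $f^{\rm in}$ is $O(\ep/(1+t))$. The sum is $O(\ep/(1+t))$.

In case (F), we apply \eqref{slip} on $[t-n,t]$ for the slice $n$, and on $[0,t]$ for $f^{\rm in}$. The first two terms of \eqref{slip} produce a force bounded by
\[
C\sum_{n\ge t/2-1}\frac{\ep\,\one_{d\le C/(1+n)}}{(1+n)^2}+\frac{C\rho_{f^{\rm in}}}{(1+t)^2}\lesssim\Big(\frac\ep{1+t}+\frac{\rho_{f^{\rm in}}}{(1+t)^2}\Big)\one_{d\le C/(1+t)} .
\]
By the dual Hardy inequality, its $H^{-1}$ norm is $O(\ep(1+t)^{-5/2})$. The last term of \eqref{slip} is absent for $\fb$. For $f$, the Cauchy-Schwarz inequality over the particles and \eqref{force} bound its contribution by
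\[
C\int_0^te^{-(t-s)/2}\Big(\int\rho_f(t)|\varphi|^2\Big)^{1/2}\Big(\int\rho_f(s)|z(s)|^2\Big)^{1/2}ds\lesssim\ep\int_0^te^{-(t-s)/2}\|\nabla z(s)\|_2\,ds .
\]

\medskip\noindent\textbf{Young particles.} Let $Z(s)$ be the characteristic of $u$ for a particle injected at time $s_0$. We have
\[
g(Z(t))-g(\Pb_{t-s_0}Z(s_0))=\int_{s_0}^tz(s,X(s))\cdot\nabla_v(g\circ\Pb_{t-s})(Z(s))\,ds .
\]
To justify this, recall that injected particles never re-enter $\Omega$. So either the $\ub$-characteristic issued from $Z(s)$ stays in $\Omega$ for a time $t-s$, and then $\Pb_{t-s}$ is $\mathcal C^1$ near $Z(s)$, or $g\circ\Pb_{t-s}$ vanishes near $Z(s)$.

We integrate over $Z(s_0)\in K$ and $s_0\in[t/2,t]$, against the injected flux $v_1\psi$. The young part of $\iint(f(t)-\fb)g$ is thus at most
\begin{equation}\label{young}
\int_{t/2}^t\sum_n\int|z(s,x)|\,|\nabla_v(g\circ\Pb_\tau)(x,v)|\,d\mu_{n,s}(x,v)\,ds,\qquad \tau:=t-s .
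\end{equation}
Here $\mu_{n,s}$ is $f^n(s)\,dx\,dv$, restricted to the points whose $\ub$-characteristic stays in $\Omega$ for a time $\tau$. We denote by $y=y(x,v)$ the position component of $\Pb_\tau(x,v)$.

The field equal to $u$ before time $s$ and to $\ub$ afterwards is admissible. We apply Lemmas~\ref{lem:traj} and \ref{lem:dens} to it, starting from time $s-n$. The images of $\mu_{n,s}$ by $x$ and by $y$ both have densities $O(\ep)$, and on the support of $\mu_{n,s}$
\begin{equation}\label{hyb}
d(y)\lesssim(1+n+\tau)^{-1},\qquad d(x)\le3d(y)+2Re^{-n/2}.
\end{equation}
In particular, the mass of $\mu_{n,s}$ is $O(\ep/(1+\tau))$. We sum over $n$, using \eqref{slices} with Hardy's inequality on the one hand, and \eqref{hyb} on the other hand. For any $b\ge0$, this gives
\begin{equation}\label{two}
\sum_n\int\frac{|z(s,x)|^2}{d(x)}\,d\mu_{n,s}\lesssim\ep\|\nabla z(s)\|_2^2,\qquad \sum_n\int d(x)\,b(y)\,d\mu_{n,s}\lesssim\ep\int_{\{d\le C/(1+\tau)\}}b .
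\end{equation}

In case (W), Lemma~\ref{lem:lin} gives $|\nabla_v(g\circ\Pb_\tau)|\lesssim1+\tau$. The Cauchy-Schwarz inequality and \eqref{two} with $b=1$ then complete the proof of \eqref{compW}.

In case (F), a derivative of $g\circ\Pb_\tau$ in $v$ has the form
\[
(\dot\xi-\nabla\ub(y)\,\xi)\cdot\varphi(y)+S\cdot\nabla\varphi(y)\,\xi,
\]
where $\xi=\xi(\tau)$ is as in Lemma~\ref{lem:lin} and $S$ is the value of $V-\ub(X)$ at time $\tau$. The first bracket is $O(1)$, because $|\partial_1\ub(y)||\xi_1|\lesssim\tau d(y)\lesssim1$. By \eqref{slip}, $|S||\xi|\lesssim(e^{-\tau/2}+d(y)^2)(1+\tau)$. Hence
\[
|\nabla_v(g\circ\Pb_\tau)|\lesssim\big(e^{-\tau/4}+d(y)\big)\varphi^\sharp(y),\qquad \varphi^\sharp:=\frac{|\varphi|}d+|\nabla\varphi|,\qquad\|\varphi^\sharp\|_2\lesssim1 .
\]
We insert this in \eqref{young} and distinguish three terms.

\smallskip\noindent$\bullet$ \emph{The term with $e^{-\tau/4}$.} By \eqref{two} with $b=(\varphi^\sharp)^2$, its contribution at time $s$ is $O(\ep e^{-\tau/4}\|\nabla z(s)\|_2)$.

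\smallskip\noindent$\bullet$ \emph{The term with $d(y)$, on the set $d(x)>6d(y)$.} There $d(x)\le4Re^{-n/2}$, by \eqref{hyb}. We apply H\"older's inequality to $\varphi^\sharp$, $z$ and $1$, with exponents $2,4,4$. The contribution at time $s$ is at most
\[
\frac{C\ep}{(1+\tau)^{5/4}}\sum_n\|z(s)\|_{L^4(d\le4Re^{-n/2})}\lesssim\frac\ep{(1+\tau)^{5/4}}\sum_ne^{-n/16}\|z(s)\|_8\lesssim\frac{\ep\|\nabla z(s)\|_2}{(1+\tau)^{5/4}} .
\]

\noindent$\bullet$ \emph{The term with $d(y)$, on the set $d(x)\le6d(y)$.} There $d(x)\lesssim1/(1+\tau)$. We use the Cauchy-Schwarz inequality in all the variables $s,n,x,v$. By \eqref{slices}, the factor containing $z$ is $O(\ep^{1/2}Q(t))$. The square of the other factor is at most
\[
C\ep\int_\Omega d(y)^2\varphi^\sharp(y)^2\sum_n\int_0^\infty\one_{n+\tau\le C/d(y)}\,d\tau\,dy\lesssim\ep .
\]
This proves \eqref{compF}.
\end{proof}

\section{Existence of nontrivial equilibria}\label{sec:eq}

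\subsection{Statement of the result}

By a \emph{stationary solution} we mean a pair $(\ub,\fb)$ with the following properties. The field $\ub\in\mathcal C^1(\overline\Omega)$ solves the stationary form of \eqref{NS} weakly. The function $e^{-2t}\fb$ is constant along the arcs of characteristics contained in $\Omega$. The conditions \eqref{BC} hold.

\begin{thm}\label{thm:eq}
Assume that $u_p$ is nondegenerate, and let $K$ be any compact subset of $\Gamma^l$. There are $\delta,\ep_0>0$ such that the following holds. For every $\psi\ge0$ supported in $K$ with $\ep:=\|\psi\|_\Lip\le\ep_0$, the system \eqref{V}--\eqref{BC} has exactly one stationary solution with $\|\ub-u_p\|_\cX\le\delta$. It satisfies
\[
\|\ub-u_p\|_{W^{2,10}}+\|\ub-u_p\|_\cX+\|\Fb\|_\infty+\|d\,\rho_{\fb}\|_\infty\lesssim\ep ,
\]
and $\fb$ is Lipschitz on $\{d>r\}$ for every $r>0$.
\end{thm}

\subsection{The force exerted by the particles}

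For $u\in\cU$, let $f_u$ be the associated stationary distribution and $F_u$ its force. There is no other stationary solution of the Vlasov problem with the field $u$, because every backward characteristic leaves $\Omega$. Indeed, one that stayed in $\Omega$ would have $|V|\le R$ at all times, by the proof of \eqref{vel}. Then \eqref{exit} would force $d=0$ at its endpoint.

We write $\cG:=A^{-1}P$ for the solution operator of the Stokes problem.

\begin{lem}\label{lem:Fu}
For $u,u'\in\cU$ one has
\[
\|F_u-F_{u'}\|_{H^{-1}}\lesssim\ep\|\nabla(u-u')\|_2,\qquad \|\cG F_u\|_\cX\lesssim\ep .
\]
\end{lem}

\begin{proof}
Let $f$ be the solution with field $u$ and $f(0)=0$. By \eqref{compF} with $\ub=u$, its force tends to $F_u$ in $H^{-1}$. Now apply \eqref{compF} with $\ub=u'$. Since $z$ does not depend on time, $Q(t)\lesssim\|z/d\|_2\lesssim\|\nabla z\|_2$. Letting $t\to\infty$ gives the first estimate.

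For the second one, take a partition of unity $(\chi_n)_{n\ge0}$ on $\R_+$, with $\chi_n$ supported in $(n-1,n+1)$ and $\chi_n'$ uniformly bounded. We define $f_u$ on the convex set $\{x_1>-L\}$ by means of the extended flow $\Phi$ of $u$. We claim that
\begin{equation}\label{lipslice}
\|\chi_n(\text{age})f_u\|_\Lip\lesssim\ep e^{Cn}.
\end{equation}
This function vanishes outside the compact set $\{\Phi_\tau Z:\tau\le n+1,\ Z\in K\}$. Near a point of this set, the age and the entry point are continuous, by transversality. Consider two nearby points $\Phi_\tau Z$ and $\Phi_{\tau'}Z'$, with $\tau\le\tau'$, at distance $\eta$ from each other. Then $|\Phi_{\tau'-\tau}Z'-Z|\le e^{C\tau}\eta$. The $x_1$ component of this difference is at least $v_1'(1-e^{\tau-\tau'})$, and $v_1'$ is bounded below near $K$. Hence $|\tau-\tau'|+|Z-Z'|\lesssim e^{Cn}\eta$, and \eqref{lipslice} follows.

Let $F_n$ be the force exerted by $\chi_n(\text{age})f_u$. By \eqref{lipslice}, \eqref{slices} and \eqref{slip},
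\[
\|F_n\|_{W^{1,\infty}}\lesssim\ep e^{Cn},\qquad |F_n|\lesssim\ep\,(d^2+e^{-n/2})\,\one_{d\le C/(1+n)} .
\]
Let $\zeta$ be a smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $F_n':=\zeta(e^{n/4}d)F_n$. Then $\|F_n'\|_\infty\lesssim\ep e^{-n/2}$ and $\|F_n'\|_{W^{1,\infty}}\lesssim\ep e^{Cn}$. Lemma~\ref{lem:wall}(i), with a small exponent $\theta$, gives $\sum_n\|\cG F_n'\|_\cX\lesssim\ep$.

On the support of $F_n-F_n'$ we have $e^{-n/2}\le d^2$. Thus $\sum_n|F_n-F_n'|\lesssim\ep d$, and Lemma~\ref{lem:wall}(ii) applies to this remainder.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Let $u\in\cU$. By \eqref{ell}, $\cG B$ is compact on $W^{2,10}\cap H^1_{0,\sigma}$. By nondegeneracy, $I+\cG B$ is therefore invertible on this space. Since $\|F_u\|_\infty\lesssim\ep$, the contraction principle provides a unique small solution of
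\begin{equation}\label{stat}
w=\cG F_u-\cG\big(Bw+(w\cdot\nabla)w\big),\qquad \|w\|_{W^{2,10}}\le C\ep .
\end{equation}
We set $\Lambda u:=u_p+w$. The term $Bw+(w\cdot\nabla)w$ is $O(\ep)$ in $W^{1,3}$, so that its image by $\cG$ is $O(\ep)$ in $\mathcal C^2(\overline\Omega)$. Together with Lemma~\ref{lem:Fu}, this gives $\|w\|_\cX\lesssim\ep$. For small $\ep_0$, the map $\Lambda$ thus sends $\cU$ into $\cU\cap\{\|u-u_p\|_{W^{2,10}}\le C\ep\}$. This set is complete for the $H^1$ distance.

Suppose now that $w$ and $w'$ solve the equation in \eqref{stat}, with the forces $F_u$ and $F_{u'}$, and that $\|\nabla w\|_\infty,\|\nabla w'\|_\infty\le\delta$. The operator $\cL$ is an isomorphism from $H^1_{0,\sigma}$ onto its dual. By Lemma~\ref{lem:Fu},
\[
\|\nabla(w-w')\|_2\lesssim\ep\|\nabla(u-u')\|_2+\delta\|\nabla(w-w')\|_2 .
\]
For small $\delta$ and $\ep_0$, this shows that $\Lambda$ is a contraction. It also shows that there is at most one stationary solution in $\cU$. The fixed point $\ub$, with $\fb:=f_{\ub}$, is the desired solution. The bound on $\rho_{\fb}$ is \eqref{slices}. Only ages at most $C/r$ occur in $\{d>r\}$, so the Lipschitz regularity follows from \eqref{lipslice}.
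\end{proof}

\section{Stability}\label{sec:stab}

\subsection{Statement of the results}

\begin{thm}\label{thm:stab}
Assume that $u_p$ is linearly stable, and let $K$ be any compact subset of $\Gamma^l$. There is $\ep_0>0$ such that, whenever
\[
\ep:=\|\psi\|_\Lip+\|u_0-u_p\|_2+\|f_0\|_\infty+M_4f_0\le\ep_0,
\]
every Leray solution satisfies, for all $t\ge0$,
\begin{equation}\label{rates}
\|u(t)-\ub\|_2\lesssim\frac\ep{(1+t)^2},\qquad \cW(f(t),\fb)\lesssim\frac\ep{1+t}.
\end{equation}
Moreover $\|f(t)-\fb\|_{L^1(\{d>r\})}=O(t^{-2})$ for every $r>0$.

Conversely, if the first estimate in \eqref{rates} holds for all small $u_0-u_p$ when $\psi=0$ and $f_0=0$, then $u_p$ is linearly stable.
\end{thm}

\begin{rem}
As in \cite[Definition 5.1]{GHM}, stability is understood as uniform attraction. Under the lateral EGC, $\fb$ is bounded and small, and the theorem covers all small perturbations of $(\ub,\fb)$. In general $\fb$ is not a Leray datum, but it is reached, for instance, from the empty pipe $(u_p,0)$. The theorem also implies that a stationary Leray solution with $\ep\le\ep_0$ must be $(\ub,\fb)$.
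\end{rem}

\begin{thm}\label{thm:large}
Assume $U<\lambda_1$. For every $M>0$ there are $\ep_M,C_M>0$ such that the following holds. If
\[
\|u_0-u_p\|_2+\|f_0\|_\infty+M_4f_0\le M,\qquad \|\psi\|_\Lip+\|f_0\|_1\le\ep_M,
\]
then every Leray solution satisfies \eqref{rates} with $C_M$ in place of $\ep$.
\end{thm}

\subsection{The continuity argument}

\begin{prop}\label{prop:boot}
Assume that $u_p$ is linearly stable. Let $(u,f)$ be a Leray solution such that $\|\psi\|_\Lip+\eta(t_0)\le\ep$ for some $t_0\ge0$, with $\ep$ small enough. Take $t_0+2$ as the new origin of time. Then \eqref{rates} holds, and $z:=u-\ub$ satisfies
\begin{equation}\label{liplip}
\sup_{t\ge0}\|\nabla z(t)\|_\infty+\int_0^\infty\|\nabla z(t)\|_\infty\,dt\lesssim\ep .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reg} and Theorem~\ref{thm:eq}, \eqref{data} holds and $\|z\|_{\mathcal C^{1,3/4}}\lesssim\ep$ on $[0,1]$. We may also assume $\|\ub-u_p\|_\cX\le\delta/2$. Consider any $T\ge1$ such that
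\begin{equation}\label{hyp}
\sup_{[0,T]}\|\nabla z\|_\infty+\int_0^T\|\nabla z\|_\infty\le\frac\delta2 .
\end{equation}
Then $u$ is $\delta$-admissible on $[0,T]$, with $h=\|\nabla z\|_\infty$. We shall prove that the left-hand side of \eqref{hyp} is $O(\ep)$, uniformly in $T$. By continuity, \eqref{hyp} then holds for every $T$.

\medskip\noindent\textbf{Decay in the energy norm.} For a function $a$ on $[0,T]$, set
\[
\tail{a}:=\sup_{0\le s\le T}(1+s)^2\|a\|_{L^2(s,T)} .
\]
A delay of $m$ time units multiplies this norm by at most $(1+m)^2$. Hence convolution with a decaying exponential on $\R_+$ is bounded for it.

With $\overline w:=\ub-u_p$, the perturbation solves
\[
\partial_tz+\cL z=PH,\qquad H:=F-\Fb-(\overline w\cdot\nabla)z-(z\cdot\nabla)\overline w-(z\cdot\nabla)z .
\]
Let $I_k:=[k,k+1]\cap[0,T]$ and $b_k:=\|H\|_{L^2(I_k;H^{-1})}$. The linear energy estimate gives
\[
\|z\|_{L^\infty(I_k;L^2)}+\|\nabla z\|_{L^2(I_k;L^2)}\lesssim\|z(k)\|_2+b_k,\qquad \|z(k+1)-e^{-\cL}z(k)\|_2\lesssim b_k .
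\]
By linear stability, $\|e^{-k\cL}\|\lesssim e^{-\lambda k}$ for some $\lambda>0$. So the first left-hand side is bounded by a constant times $e^{-\lambda k}\|z(0)\|_2+\sum_{j\le k}e^{-\lambda(k-j)}b_j$. It follows that
\begin{equation}\label{linest}
N:=\sup_{[0,T]}(1+t)^2\|z(t)\|_2+\tail{\|\nabla z\|_2}\lesssim\ep+\tail{\|H\|_{H^{-1}}}.
\end{equation}

We now take the norm $\tail{\cdot}$ of \eqref{compF}. The function $(1+t)^{-5/2}$ has finite norm. The exponential convolution has just been discussed. The next term involves only times in $[t/2,t]$ and an integrable kernel, so that Young's inequality applies. For the last term, Fubini's theorem and Hardy's inequality give
\[
\int_s^TQ(t)^2\,dt\lesssim\int_{s/2}^T\int_\Omega\frac{|z|^2}{d^2}\lesssim\int_{s/2}^T\|\nabla z\|_2^2 .
\]
Thus $\tail{\|F-\Fb\|_{H^{-1}}}\lesssim\ep+\ep N$. The other terms of $H$ are $O(\delta\|\nabla z\|_2)$ in $H^{-1}$. Therefore \eqref{linest} gives $N\lesssim\ep+(\ep+\delta)N$, and $N\lesssim\ep$.

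\medskip\noindent\textbf{A bound in a H\"older norm.} We rewrite the equation as
\[
\partial_tz+Az=P\big(F-\Fb-(u\cdot\nabla)z-(z\cdot\nabla)\ub\big).
\]
Duhamel's formula on $[t-1,t]$, with \eqref{smooth} and \eqref{force}, yields
\[
\sup_{[0,T]}\|z\|_{\mathcal C^{1,3/4}}\lesssim\ep+\sup_{[0,T]}\|z\|_{W^{1,\infty}} .
\]
We interpolate the last norm between $L^2$ and $\mathcal C^{1,3/4}$, and use $N\lesssim\ep$. This gives $\sup_{[0,T]}\|z\|_{\mathcal C^{1,3/4}}\lesssim\ep$.

\medskip\noindent\textbf{Conclusion.} By interpolation,
\[
\|\nabla z\|_\infty\lesssim\|\nabla z\|_2^{3/7}\|z\|_{\mathcal C^{1,3/4}}^{4/7}\lesssim\ep^{4/7}\|\nabla z\|_2^{3/7}.
\]
For $1\le s\le T$, H\"older's inequality then gives
\[
\int_s^{\min(2s,T)}\|\nabla z\|_\infty\lesssim\ep^{4/7}s^{11/14}(\ep s^{-2})^{3/7}=\ep s^{-1/14}.
\]
Summing over dyadic $s$ closes the continuity argument and proves \eqref{liplip}. The first estimate in \eqref{rates} is contained in $N\lesssim\ep$. The second follows from \eqref{compW}, since
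\[
\int_{t/2}^t(1+t-s)^{1/2}\|\nabla z(s)\|_2\,ds\lesssim(1+t)\|\nabla z\|_{L^2(t/2,t;L^2)}\lesssim\frac\ep{1+t}.\qedhere
\]
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We use the facts recalled in Section~\ref{sec:cauchy}. On $[0,3]$, $u$ is bounded in $L^2L^6$. By linearity of the Vlasov problem, applied to $f/\ep$, we get $\|f\|_\infty+M_4f\lesssim\ep$ on this interval. Hence $\eta(0)\lesssim\ep$, and Proposition~\ref{prop:boot} gives \eqref{rates} for $t\ge2$. For $t\le2$, it follows from the energy estimate and from $\iint d\,(f+\fb)\lesssim\ep$.

We turn to the strong convergence. Fix $n\ge1$ and $t\ge n+3$. Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $(-\infty,n]$ and to $0$ on $[n+1,\infty)$. For $s\le t$, set $\fb^\chi(s):=\chi(\text{age}+t-s)\fb$. This function is Lipschitz by \eqref{lipslice}, and it vanishes at $s=t-n-1$. It solves the Vlasov problem with field $\ub$ and inflow $\chi(t-s)\psi$.

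Let $f^\chi$ be the solution with the same data and with field $u$. The difference $f^\chi-\fb^\chi$ solves \eqref{V} with zero data and with the source $-z\cdot\nabla_v\fb^\chi$. Therefore
\begin{equation}\label{strong}
\|f^\chi(t)-\fb^\chi(t)\|_1\le\int_{t-n-1}^t\|z\cdot\nabla_v\fb^\chi\|_1\,ds\le C_n\,\ep\,t^{-2}.
\end{equation}
Both $f(t)-f^\chi(t)$ and $\fb-\fb^\chi(t)$ are supported in $\{d\le C/n\}$, by \eqref{exit}. It remains to choose $n>C/r$.

For the converse, take $\psi=0$, $f_0=0$ and $u_0=u_p+\ep w_0$. The system reduces to the Navier-Stokes equations. By the energy estimate, $(u(t)-u_p)/\ep\to e^{-t\cL}w_0$ in $L^2$ as $\ep\to0$. Hence $\|e^{-t\cL}\|\lesssim(1+t)^{-2}$, which excludes eigenvalues with nonpositive real part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume $\ep_M\le1$. Then $\|w(1)\|_2\le C(M)$. Fix $T\ge1$. On $[1,T+3]$, both $\|f\|_\infty$ and, by \eqref{vel}, the velocities are bounded by some $C(M,T)$. The mass is $O((1+T)\ep_M)$. By interpolation,
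\[
\sup_{[1,T+3]}\|f\|_{10}+\|F\|_{L^2(1,T+3;L^2)}\le C(M,T)\,\ep_M^{1/10}.
\]
The energy identity gives $\frac d{dt}\|w\|_2+(\lambda_1-U)\|w\|_2\le\|F\|_2$. Thus
\[
\eta(T)\le C(M)e^{-(\lambda_1-U)(T-1)}+C(M,T)\,\ep_M^{1/10}.
\]
We choose $T$ large, then $\ep_M$ small, and apply Proposition~\ref{prop:boot} with $t_0=T$. On $[0,T+2]$ the left-hand sides of \eqref{rates} are bounded in terms of $M$.
\end{proof}

\section{Trapped particles and optimality}\label{sec:opt}

Recall the set $\cT$ defined in \eqref{trapped}. It is invariant under the forward flow of $u_p$.

\begin{thm}\label{thm:opt}
Consider any solution as in Theorem~\ref{thm:stab}.
\begin{itemize}
\item[(i)] Let $O\subset K$ be an open subset of $\Gamma^l$ which meets $\cT$. Assume that $\psi>0$ on $O$ and that $\ep$ is small enough, depending on $O$. Then there is $c>0$ such that $c/d\le\rho_{\fb}\le C\ep/d$ near a point of a wall. In particular, $\fb$ has infinite mass and belongs to no $L^p$ with $p\geq1$. Moreover,
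\[
\liminf_{t\to\infty}\ t\,\cW(f(t),\fb)>0 .
\]
\item[(ii)] Suppose that $u_p$ satisfies the lateral EGC with respect to $K$. Let $O\subset\Omega\times\R^2$ be an open set which meets $\cT$. Assume that $\inf_Of_0>0$ and that $\ep$ is small enough, depending on $O$. Then there is $c>0$ such that, for large $t$,
\[
\frac ct\le\|f(t)-\fb\|_1\le\frac{C\ep}t,\qquad \|f(t)-\fb\|_2\ge\frac{c\,e^t}{\sqrt t}.
\]
\end{itemize}
\end{thm}

In (ii) one may take $f_0=\fb+\alpha\one_O$, with $O$ relatively compact and $\alpha>0$ arbitrarily small. So the $L^2$ stability of \cite{GHM} does not extend to all compactly supported perturbations.

By symmetry, we only consider the upper wall.

\begin{lem}\label{lem:low}
Let $(x^0,v^0)\in\cT$ with $x^0\in\Omega$ and $x_2^0+v_2^0=1$. Let $O'$ be a neighborhood of this point, and set $a:=a(x^0,v^0)$. There are $\delta',c,t_1>0$ with the following property. For every $\delta'$-admissible field and every $t\ge t_1$, the particles issued from $\one_{O'}$ which stay in $\Omega$ have at time $t$ a density at least $\pi c^2/2$ on
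\[
D_t:=\{y:\ |y_1-a|<c,\ \ 0<1-y_2<c/t\}\subset\Omega .
\]
\end{lem}

\begin{proof}
Note that $|v^0|<2L+2<R$. Let $y\in D_t$ and $|v-v^0|<c$. By Lemma~\ref{lem:dens}, there is $x\in\R^2$ such that the characteristic issued from $(x,v)$ satisfies $X(t)=y$. We write $o(1)$ for quantities which tend to $0$ with $\delta'+c+1/t_1$, uniformly in all the other parameters.

By \eqref{field} and \eqref{budget}, $X_2(r)=x_2+v_2(1-e^{-r})+O(\delta')$ on $[0,t]$. Taking $r=t$ gives $x_2=x_2^0+o(1)$, and then $X_2(r)=1-v_2^0e^{-r}+o(1)$. By \eqref{plateau}, we have $V(t)=o(1)$, and $\int_T^tu_1(r,X)\,dr\lesssim c+e^{-T/2}$ for every $T\le t$. Consequently
\[
\int_0^tu_1(r,X)\,dr=U\int_0^\infty\big(1-(1-v_2^0e^{-r})^2\big)\,dr+o(1)=U\big(2v_2^0-\tfrac12(v_2^0)^2\big)+o(1).
\]
It follows that $x_1=y_1+V_1(t)-v_1-\int_0^tu_1=x_1^0+o(1)$.

For suitable $\delta',c,t_1$, we thus have $(x,v)\in O'$, $x\in\Omega$ and $v_1>0$. Since there is no re-entry, the whole trajectory lies in $\Omega$. The Jacobian is at most $2$, and we conclude by integrating over $|v-v^0|<c$.
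\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The field $\ub$ is $C\ep$-admissible. By \eqref{liplip}, so is $u$ on $[2,\infty)$. Below, $c'$ denotes positive constants independent of $t$ and $n$.

\smallskip\noindent(i) Take a point of $O\cap\cT$, and let $(x^0,v^0)$ be its image at time $\frac12$ by the flow of $u_p$. By continuous dependence, there is a neighborhood $O'$ of $(x^0,v^0)$, independent of small $\ep$, on which the slice $\fb^0$ is bounded below by a positive constant. Lemma~\ref{lem:low} then gives $\rho_{\fb^n}\ge c'$ on $D_n$ for all $n\ge t_1$. Summing over $t_1\le n<c/d$ yields $\rho_{\fb}\ge c'/d$ near $(a,1)$. The velocities being bounded, $\fb$ lies in no $L^p$.

On the other hand, $f(t)$ contains at most $t+1$ slices, and $\|f(2)\|_\infty\lesssim\ep$. Hence $\rho_f(t)\lesssim\ep t$ for $t\ge2$. Let $r:=\kappa/t$, where $\kappa>0$ is small and fixed. On the part of the layer $\{r<d<3r\}$ close to $(a,1)$, we then have $\rho_{\fb}-\rho_f(t)\ge c'/r$. Choose a test function $g\ge0$ supported above this part and independent of $v$ for $|v|\le R$. We can arrange that $g\ge c'r$ on a set of area at least $c'r$. This gives $\cW(f(t),\fb)\ge c'r=c'\kappa/t$.

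\smallskip\noindent(ii) The lateral EGC is stable under perturbations of the field which are small in $L^1_{\rm loc}(\R_+;L^\infty)$, uniformly in time \cite[Lemma 3.4]{GHM}. So the ages of injected particles are bounded by some $n$, both for $\ub$ and for $u$. In particular $\fb$ is bounded. In \eqref{strong} we then have $\fb^\chi(t)=\fb$, and for large $t$ the difference $f(t)-f^\chi(t)$ is issued from $f(2)$. By Lemma~\ref{lem:dens}, its mass is $O(\ep/t)$. This is the upper bound.

By Lemma~\ref{lem:reg}, $\int_0^2\|u-u_p\|_\infty\lesssim\ep$. Up to time $2$, the characteristics of $u$ are therefore $O(\ep)$-close to those of $u_p$. Hence $f(2)\ge\inf_Of_0$ on a fixed neighborhood $O'$ of a point of $\cT$. Let $E_t$ be the image at time $t$ of the points of $O'$ whose trajectory has stayed in $\Omega$. On $E_t$ we have $f(t)\ge c'e^{2t}$, and Lemma~\ref{lem:low} gives $\iint_{E_t}f(t)\ge c'/t$. For large $t$, $f(t)-\fb\ge\frac12f(t)$ on $E_t$. Both lower bounds follow.
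\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Regularity for the Stokes system in a rectangle}

If $w=\cG F$, then $w=\nabla^\perp\Theta$ with $\Theta\in H^2_0(\Omega)$ and $\Delta^2\Theta=\pm\operatorname{curl}F$. We use the classical regularity theory for this problem in polygons: see \cite{KO} for $H^2$ regularity of $w$, and \cite[Chapter 7]{Gr} for general exponents. For right angles it reads as follows. Let $k\in\{-1,0\}$ and $2<p<\infty$. Assume that the equation $\sin^2(\pi\sigma/2)=\sigma^2$ has no root other than $1$ in the strip $0<\operatorname{Re}\sigma\le k+3-2/p$. Then $\|\Theta\|_{W^{k+4,p}}\le C_p\|\Delta^2\Theta\|_{W^{k,p}}$ for all $\Theta\in H^2_0$.

Let us check that $1$ is the only root with $0<\operatorname{Re}\sigma\le\frac52$. Write $\sigma=\alpha+i\beta$. A root satisfies
\[
\sin\tfrac{\pi\alpha}2\cosh\tfrac{\pi\beta}2=\pm\alpha,\qquad \cos\tfrac{\pi\alpha}2\sinh\tfrac{\pi\beta}2=\pm\beta,
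\]
with the same sign in both equations. If $\alpha\le2$, the sign is $+$. For $\beta=0$ this forces $\alpha=1$. For $\beta\ne0$, the second equation gives $\alpha<1$, so that $\sin\frac{\pi\alpha}2>\alpha$, and the first equation fails. If $2<\alpha\le\frac52$, then $\beta\ne0$, and the second equation fails because $\frac\pi2|\cos\frac{\pi\alpha}2|>1$. Consequently,
\begin{equation}\label{ell}
\|\cG F\|_{W^{2,p}}\le C_p\|F\|_p\quad(2\le p<\infty),\qquad \|\Theta\|_{W^{4,3}}\lesssim\|\Delta^2\Theta\|_3 .
\end{equation}
In particular, $\cG$ maps $W^{1,3}$ into $W^{3,3}\subset\mathcal C^2(\overline\Omega)$.

Geng and Shen proved that, in a bounded planar Lipschitz domain, the Stokes resolvent estimate $|\lambda|\,\|(\lambda+A)^{-1}F\|_q\le C\|F\|_q$ holds for $F\in L^q_\sigma$ and $1<q\le\infty$, in every sector $|\arg\lambda|<\pi-\theta$ \cite[Theorem 1.1 and Remark 1.3]{GS}. So $e^{-tA}$ is analytic on $L^{10}_\sigma$. In a rectangle, $P$ is bounded on $L^{10}$, by reflection to a torus. With \eqref{ell} and the Gagliardo-Nirenberg inequalities, we obtain for $0<t\le3$ and $2\le q<\infty$
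\begin{equation}\label{smooth}
\|e^{-tA}PF\|_{W^{1,q}}\le C_q\,t^{-1+1/q}\|F\|_2,\qquad \|e^{-tA}PF\|_{\mathcal C^{1,3/4}}\lesssim t^{-39/40}\|F\|_{10}.
\end{equation}

\subsection{An estimate at the walls}

\begin{lem}\label{lem:wall}\leavevmode
\begin{itemize}
\item[(i)] For every $\theta\in(0,\frac12)$, $\ \|\cG F\|_\cX\le C_\theta\|F\|_\infty^{1-\theta}\|F\|_{W^{1,\infty}}^\theta$.
\item[(ii)] $\|\cG F\|_\cX\lesssim\|F/d\|_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w=\cG F$. Since $\partial_1w$ vanishes on the walls, a bound on $\nabla^2w$ near a wall gives a bound on $\partial_1w/d$ there.

(i) For $\theta=6/(p+6)$ one has $\|\nabla^2w\|_\infty\le C_\theta\|\nabla^2w\|_p^{1-\theta}\|\nabla^2w\|_{W^{1,3}}^\theta$. We conclude by \eqref{ell}.

(ii) Assume $|F|\le d$. For $r=2^{-k}$ with $k\ge0$, let $w_r:=\cG(F\one_{r/2<d\le r})$. By \eqref{ell} and the dual Hardy inequality,
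\[
\|\nabla w_r\|_\infty+\|\nabla^2w_r\|_3\lesssim r^{4/3},\qquad \|\nabla w_r\|_2\lesssim r^{5/2}.
\]
By interpolation, $\|\nabla w_r\|_3\lesssim r^{19/9}$. On $\{d\ge r/8\}$ we already have $|\partial_1w_r|\lesssim r^{1/3}d$.

The stream function $\Theta_r$ of $w_r$ is biharmonic in $\{d<r/2\}$. Set $\widetilde\Theta_r:=\zeta(8d/r)\Theta_r$, with $\zeta$ as in Lemma~\ref{lem:Fu}. By Leibniz's rule and Poincar\'e's inequality from the walls,
\[
\|\Delta^2\widetilde\Theta_r\|_3\lesssim\sum_{j=0}^3r^{j-4}\|\nabla^j\Theta_r\|_{L^3(d<r/4)}\lesssim r^{-2}\|\nabla w_r\|_3+r^{-1}\|\nabla^2w_r\|_3\lesssim r^{1/9}.
\]
By \eqref{ell} and the embedding $W^{4,3}\subset\mathcal C^3(\overline\Omega)$, we get $|\nabla^2w_r|\lesssim r^{1/9}$ on $\{d<r/8\}$. Therefore $\|w_r\|_\cX\lesssim r^{1/9}$, which is summable over $r=2^{-k}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} C. Bardos and P. Degond. Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 2:101--118, 1985.
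\bibitem{DS} R. Danchin and L.-Y. Shou. Large-time asymptotics of periodic two-dimensional Vlasov-Navier-Stokes flows. arXiv:2504.11288.
\bibitem{E} L. Ertzbischoff. Decay and absorption for the Vlasov-Navier-Stokes system with gravity in a half-space. arXiv:2107.02200.
\bibitem{EHM} L. Ertzbischoff, D. Han-Kwan and A. Moussa. Concentration versus absorption for the Vlasov-Navier-Stokes system on bounded domains. \emph{Nonlinearity}, 34, 2021. arXiv:2101.05157.
\bibitem{FG} A. Figalli and N. Gigli. A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions. \emph{J. Math. Pures Appl.}, 94:107--130, 2010.
\bibitem{GS} J. Geng and Z. Shen. Resolvent estimates in $L^\infty$ for the Stokes operator in nonsmooth domains. arXiv:2408.03844.
\bibitem{GHM} O. Glass, D. Han-Kwan and A. Moussa. The Vlasov-Navier-Stokes system in a 2D pipe: existence and stability of regular equilibria. \emph{Arch. Ration. Mech. Anal.}, 230:593--639, 2018. Numbering as in arXiv:1612.06808.
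\bibitem{Gr} P. Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.
\bibitem{HK} D. Han-Kwan. Large-time behavior of small-data solutions to the Vlasov-Navier-Stokes system on the whole space. \emph{Probab. Math. Phys.}, 3:35--67, 2022.
\bibitem{HMM} D. Han-Kwan, A. Moussa and I. Moyano. Large time behavior of the Vlasov-Navier-Stokes system on the torus. \emph{Arch. Ration. Mech. Anal.}, 236:1273--1323, 2020.
\bibitem{KO} R. B. Kellogg and J. E. Osborn. A regularity result for the Stokes problem in a convex polygon. \emph{J. Funct. Anal.}, 21:397--431, 1976.
\end{thebibliography}

\end{document}
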